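\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\kk}{\mathcal{K}}
\newcommand{\emp}{\varnothing}
\newcommand{\eps}{\varepsilon}
\newcommand{\ID}{\mathrm{ID}}

\begin{document}

\title{Short proofs for the speed and spectrum of mean-field random walks
among random conductances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Collevecchio and Jung showed that the random walk among random conductances on a
Poisson Weighted Infinite Tree has a phase transition in its speed, governed by the
mean of the largest conductance at a vertex. They also showed that the corresponding
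transition matrices on complete graphs have a deterministic limiting spectrum. We give
short, self-contained proofs of both results. The two speed regimes come from one
application of the ergodic theorem, in which the past and the future of the walk are
compared across a single edge. This removes a negative moment assumption in the
positive speed regime, and replaces a $\liminf$ by a limit in the zero speed regime.
The spectral limit comes from a Fatou-type bound on the law of the self-intersections
of the walk.
\end{abstract}

\section{Introduction}

In \cite{CJ}, Collevecchio and Jung considered the random walk among random
conductances (RWRC) on large complete graphs, in the regime where the total
conductance at a vertex has an infinitely divisible limit. Locally, these networks
resemble a Poisson Weighted Infinite Tree, or PWIT (see \cite{AS,Jung}). They proved
that the empirical spectral distribution of the transition matrix converges, extending
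a theorem of Bordenave, Caputo and Chafa\"i \cite{BCC} for the stable case. They then
related the speed of the walk on the PWIT to the largest conductance $\tilde c$ at the
root. If $\tilde c$ and $1/\tilde c$ have finite means, the speed is a positive
constant. If $\tilde c$ has infinite mean, the speed vanishes in the sense of a
$\liminf$.

The spectral theorem is proved in \cite{BCC,CJ} by passing from local convergence of
graphs to local convergence of operators, and then to resolvents. For the speed,
\cite{CJ} uses three separate arguments. Existence comes from the ergodic theorem and
a stopping time argument. Positivity comes from moment bounds on inverse escape
probabilities, in the manner of \cite{Aid}, on local times, and on the number of
visited vertices. Zero speed comes from a trapping estimate and regeneration times.

The stationary two-sided walk, and the idea of measuring displacement from its remote
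past, go back to Lyons, Pemantle and Peres \cite{LPP}. Gantert, M\"uller, Popov and
Vachkovskaia \cite{GMPV} obtained the analogous phase transition and a speed formula on
locally finite Galton--Watson trees, proving ergodicity by cutting the walk into
regeneration slabs. Carrasco, Lessa and Paquette \cite[Section 2.2]{CLP} gave a
symmetric form of the speed formula for reversible random trees, assuming that the
walk is transient and that its speed is deterministic. For unimodular networks, see
\cite{AL} and the recent formula for ergodic walks in \cite{GH}. These formulas all use
a stationary probability measure, whereas the natural stationary measure on the PWIT
has infinite mass when $\E[\tilde c]=\infty$.

Here we treat both speed regimes at once. We keep the two-sided walk of
\cite{LPP,GMPV,CJ} and the final computation of \cite{CLP}, and we replace the rest by
a version of Hopf's argument \cite{Hopf}. Ergodic averages over the past and over the
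future agree. On the other hand, the past and the future may escape into two
independent trees, so their common value must be constant. This reasoning does not
need the stationary measure to be finite. When that measure is infinite, the constant
is zero because it is integrable. No regeneration times, local time bounds or trapping
estimates are involved.

For the spectrum we group paths by their pattern of self-intersections, as is customary
in the method of moments (see for instance \cite{Zak}). Since the matrix is stochastic,
the weights of the patterns sum to one. As in Scheff\'e's lemma, it is then enough to
bound the weights of tree-like patterns from below. This makes it unnecessary to
truncate the conductances, to estimate cycles, or to prove convergence of graphs or
operators.

Section \ref{sec:model} fixes the notation. The spectral theorem
\cite[Theorem 3.1]{CJ} is proved in Section \ref{sec:spectrum}, and the phase
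transition \cite[Theorems 4.1 and 4.3]{CJ} in Section \ref{sec:speed}. These two
sections can be read independently.

\section{The Model}\label{sec:model}

Throughout, $\Pi$ is a measure on $(0,\infty)$ with infinite total mass and
$\int(1\wedge x)\,\Pi(dx)<\infty$. We write $\ID(\Pi)$ for the law of the sum of the
points of a Poisson process with intensity $\Pi$. This sum lies in $(0,\infty)$ a.s.,
and its Laplace transform is $e^{-\psi(t)}$, where
$\psi(t):=\int(1-e^{-tx})\,\Pi(dx)$.

\medskip\noindent{\bf The RWRC on the complete graph:}
Give the edges of the complete graph $G_n$ on $\{1,\dots,n\}$ positive i.i.d.\
conductances $c_n(i,j)=c_n(j,i)$ with law $\nu_n$, and put $c_n(i,i)=0$. The walk has
transition matrix
\[
\kk_n(i,j):=c_n(i,j)/\rho_n(i),\qquad \rho_n(i):=\sum_{j}c_n(i,j).
\]
This matrix is stochastic and reversible, so its eigenvalues lie in $[-1,1]$. The
hypothesis on $\nu_n$ is that
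\begin{equation}\label{hyp}
\rho_n(1)\text{ converges in distribution to }\ID(\Pi).
\end{equation}

\subsection{PWITs and shapes of paths}

The PWIT $T$ has a root $\emp$, and each of its vertices has children indexed by $\N$.
The conductances $c(v,w)$ from $v$ to its children are the points, in decreasing order,
of a Poisson process with intensity $\Pi$. These processes are independent for
different $v$. Let $T_v$ be the weighted subtree formed by $v$ and its descendants. If
$\mathbf P$ is the law of $T$, then the pairs $(c(\emp,w),T_w)$, for $w$ a child of the
root, form a Poisson process with intensity $\Pi\otimes\mathbf P$.

We will use Mecke's formula \cite[Chapter 4]{LP}: if $\eta=\{y_i\}$ is a Poisson
process with $\sigma$-finite intensity $\lambda$, and $F\ge0$ is measurable, then
\begin{equation}\label{mecke}
\E\sum_{i_1,\dots,i_d\text{ distinct}}
F\big(y_{i_1},\dots,y_{i_d};\,\{y_i\}_{i\ne i_1,\dots,i_d}\big)
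=\int \E[F(y;\eta)]\,\lambda^{\otimes d}(dy).
\end{equation}

\medskip\noindent{\bf The RWRC on the PWIT:}
The walk $X=(X_m)_{m\ge0}$ starts at $\emp$ and moves from $v$ to a neighbor $w$ with
probability $c(v,w)/\rho(v)$, where $\rho(v):=\sum_{w\sim v}c(v,w)$. Its law given $T$
is $P_T$, and the joint (annealed) law of $T$ and $X$ is $\bbP$. We write $d$ for the
graph distance, $|v|:=d(\emp,v)$, and $\rho:=\rho(\emp)$.

\medskip\noindent{\bf Shapes:}
The \emph{shape} of a family of vertices $(x_i)$ is the array
$(\mathbf 1_{x_i=x_j})_{i,j}$. The joint shape of several paths is the shape of the
family of all their entries. The shape of a path in a tree determines the subtree which
it traces, and hence all the distances $d(x_i,x_j)$.

\section{The limiting spectrum}\label{sec:spectrum}

Let $\mu_n:=\frac1n\sum_{i=1}^n\delta_{\lambda_i(\kk_n)}$ be the empirical distribution
of the eigenvalues of $\kk_n$.

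\begin{thm}[Convergence of the spectral distribution]\label{thm:spectrum}
Under \eqref{hyp}, $\mu_n$ converges weakly, in probability, to a symmetric
deterministic probability measure $\mu$ on $[-1,1]$. Its moments are
$\int x^r\mu(dx)=\bbP(X_r=\emp)$, so it depends only on $\Pi$.
\end{thm}

Fix $r\ge1$ and $j\in\{1,2\}$. Given the conductances of $G_n$, run $j$ independent
walks for $r$ steps, each from a uniformly chosen vertex. Let $p_n(\sigma)$ be the
annealed probability that their joint shape is $\sigma$. Define $p(\sigma)$ in the same
way for walks started at the roots of $j$ disjoint independent PWITs.

\begin{lem}\label{lem:shape}
Under \eqref{hyp}, $p_n(\sigma)\to p(\sigma)$ for every shape $\sigma$.
\end{lem}

\begin{proof}
Both $p_n$ and $p$ are probability vectors on the same finite set. It therefore
suffices to show that $\liminf_n p_n(\sigma)\ge p(\sigma)$ whenever $p(\sigma)>0$.

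We first recall two standard consequences of \eqref{hyp}. The Laplace transform
$\varphi_n$ of $\nu_n$ satisfies $\varphi_n(t)^{n-1}\to e^{-\psi(t)}$, so
$n(1-\varphi_n(t))\to\psi(t)$. In particular, a single conductance tends to $0$ in
probability. Subtracting the limits at $t+1$ and $t$ shows that the Laplace transform
of $(1-e^{-x})\,n\nu_n(dx)$ converges to that of $(1-e^{-x})\,\Pi(dx)$ for all
$t\ge0$. By the continuity theorem, $n\nu_n\to\Pi$ vaguely on $(0,\infty)$.

If $p(\sigma)>0$, then paths of shape $\sigma$ trace a forest $(W,E)$ of $j$ rooted
trees, so $|W|=|E|+j$. Suppose that, in a given copy of this forest, the edges have
conductances $c=(c_e)_{e\in E}$ and the other edges at $u\in W$ have total conductance
$z_u$. Walks started at the roots then follow these paths with probability
\[
\Phi(c,z):=\prod_{\text{steps }u\to v\text{ of }\sigma}\
\frac{c_{uv}}{z_u+\sum_{e\in E:\,e\ni u}c_e}.
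\]

On the PWITs, a copy of the forest is specified by choosing, at each $u\in W$, an
ordered tuple of distinct children. Different vertices carry independent Poisson
processes, so applying \eqref{mecke} once at each $u$ gives
\[
p(\sigma)=\int\E[\Phi(c,Z)]\,\Pi^{\otimes E}(dc),
\]
where the $Z_u$, $u\in W$, are independent with law $\ID(\Pi)$.

In $G_n$ there are $(1+o(1))n^{|E|+j}$ labeled copies, and the walks start at the roots
of a given copy with probability $n^{-j}$. In that copy, the vector $Z^{(n)}$ of
remaining total conductances is independent of the conductances on $E$. Hence
\[
p_n(\sigma)=(1+o(1))\int\E[\Phi(c,Z^{(n)})]\,(n\nu_n)^{\otimes E}(dc).
\]
The sums over the edges from $u$ to the complement of $W$ are independent for different
$u\in W$. Each differs from $Z^{(n)}_u$, and from $\rho_n(u)$, by at most $|W|$
conductances. Thus $Z^{(n)}\to Z$ in distribution, and
$(n\nu_n)^{\otimes E}\otimes\mathrm{Law}(Z^{(n)})$ converges vaguely to
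$\Pi^{\otimes E}\otimes\mathrm{Law}(Z)$ on $(0,\infty)^E\times[0,\infty)^W$. On this
space $\Phi$ is continuous and nonnegative, so it is an increasing limit of compactly
supported continuous functions. It follows that $\liminf_n p_n(\sigma)\ge p(\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectrum}]
The moment $M_n:=\int x^r\mu_n(dx)=\frac1n\operatorname{tr}\kk_n^r$ is the probability,
given the conductances, that a walk from a uniform vertex is back at its starting point
at time $r$. This event depends only on the shape, so Lemma \ref{lem:shape} gives
$\E[M_n^j]\to\bbP(X_r=\emp)^j$ for $j=1,2$. Therefore $M_n\to\bbP(X_r=\emp)$ in $L^2$.

Let $\mu$ be a subsequential weak limit of the measures $\E\mu_n$ on $[-1,1]$. It has
the stated moments. By polynomial approximation, $\int g\,d\mu_n\to\int g\,d\mu$ in
probability for every continuous $g$, along the full sequence. Since a tree is
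bipartite, the odd moments of $\mu$ vanish, and so $\mu$ is symmetric.
\end{proof}

\section{Speed of the RWRC}\label{sec:speed}

Let $N:=\{X_m\ne\emp\text{ for all }m\ge1\}$, and set
\[
\kappa=\kappa(T):=\rho\,P_T(N),\qquad \gamma:=\E[\rho]=\int x\,\Pi(dx)\in(0,\infty].
\]
Thus $\kappa$ is the effective conductance from the root to infinity. The largest
conductance $\tilde c$ at the root satisfies $\bbP(\tilde c>x)=1-e^{-\Pi(x,\infty)}$,
which is comparable to $\Pi(x,\infty)$ for $x\ge1$. So $\E[\tilde c]<\infty$ if and
only if $\gamma<\infty$.

The walk is a.s.\ transient, that is, $\kappa>0$. This is the usual percolation
argument (compare \cite[Proposition 2.1]{GMPV}). Choose $\eps>0$ with
$\Pi(\eps,\infty)\ge4$. Let $q_k$ be the probability that a complete binary tree of
depth $k$, with all conductances above $\eps$, descends from the root. Then $q_0=1$, and
$q_{k+1}$ is the probability that a Poisson variable of mean $q_k\Pi(\eps,\infty)$ is
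at least $2$. As $1-3e^{-2}>1/2$, induction gives $q_k\ge1/2$ for all $k$. Each vertex
has finitely many conductances above $\eps$, so by K\"onig's lemma an infinite binary
tree of this kind descends from the root with probability at least $1/2$. Hence a.s.\
one descends from some child of the root. The unit flow $\theta$ which splits evenly
along it has energy $\sum_e\theta(e)^2/c(e)\le1/\eps$, and a network carrying a unit
flow to infinity of finite energy is transient \cite{Ly}.

\begin{thm}[Positive speed in the finite mean regime]\label{thm:pos}
Suppose that $\E[\tilde c]<\infty$, and let $\kappa',\kappa''$ be independent copies of
$\kappa$. For $\mathbf P$-almost every $T$ we have, $P_T$-a.s.,
\begin{equation}\label{speed}
\lim_{m\to\infty}\frac{|X_m|}{m}=s:=\frac1\gamma\int
\E\left[\Big(\frac1{\kappa'}+\frac1c+\frac1{\kappa''}\Big)^{-1}\right]\Pi(dc),
\end{equation}
and $0<s<1$.
\end{thm}

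\begin{thm}[Zero speed in the infinite mean regime]\label{thm:zero}
Suppose that $\E[\tilde c]=\infty$. For $\mathbf P$-almost every $T$ we have
$|X_m|/m\to0$, $P_T$-a.s.
\end{thm}

By Fubini's theorem, it is enough to prove these limits $\bbP$-a.s.

\medskip\noindent{\bf Remarks:}
\begin{enumerate}
\item In \cite[Theorem 4.1]{CJ} it is also assumed that $\E[1/\tilde c]<\infty$. This
excludes, for example, the gamma subordinators $\Pi(dx)=ax^{-1}e^{-x}dx$ with
$0<a\le1$, for which $\bbP(\tilde c\le x)$ is of order $x^a$ near $0$.
\item Theorem \ref{thm:zero} strengthens \cite[Theorem 4.3]{CJ}, which gives
$\liminf_m|X_m|/m=0$.
\item Under higher moment assumptions, \cite[Theorem 4.2]{CJ} also gives $L^q$
convergence of rescaled hitting times. That refinement is neither used nor reproved
here.
\end{enumerate}

\subsection{A law of large numbers for both regimes}

Suppose that an extra edge of conductance $c$ is attached to the root of $T$. For a
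path from the root which enters $T$ and never returns, this changes only the
probability of the first step. So a set $A\subseteq N$ of paths in $T$ now has
probability
\begin{equation}\label{attach}
\frac{\rho}{\rho+c}\,P_T(A).
\end{equation}
In particular, from the root the walk escapes into $T$ with probability
$\kappa/(\rho+c)$, crosses the extra edge with probability $c/(\rho+c)$, and otherwise
returns to the root through $T$. The probability that it never crosses the extra edge
is therefore
\begin{equation}\label{beta}
\beta=\frac{\kappa}{\kappa+c}.
\end{equation}

Extend $X$ to negative times by running a second walk from $\emp$, independent of the
first given $T$. Write $X^-:=(X_0,X_{-1},\dots)$ and $X^+:=(X_1,X_2,\dots)$. Define the
measure $\Q$ by $d\Q=\rho\,d\bbP$, and denote its integrals by $\Q[\,\cdot\,]$. It has
the same null sets as $\bbP$, and its total mass $\gamma$ may be infinite.

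Under $\bbP_c$, let $T'$ and $T''$ be independent PWITs whose roots are joined by an
edge of conductance $c$. Given this network, let $Y'$ and $Y''$ be independent walks on
it, started at the roots of $T'$ and $T''$ respectively.

\begin{lem}\label{lem:edge}
For every measurable function $F\ge0$ of the joint shape of two paths,
\begin{equation}\label{edge}
\Q[F(X^-,X^+)]=\int\E_c[F(Y',Y'')]\,c\,\Pi(dc).
\end{equation}
Moreover, under $\Q$ the law of the shape of $(X_k)_{k\in\Z}$ is invariant under time
shifts.
\end{lem}

\begin{proof}
Sum over the value $w$ of $X_1$. The density $\rho$ turns the probability of this step
into $c(\emp,w)$, and $X^-,X^+$ are then independent walks from $\emp$ and $w$. Now
\eqref{edge} is Mecke's formula \eqref{mecke}, with $d=1$, for the points
$(c(\emp,w),T_w)$.

The right side of \eqref{edge} is unchanged if $Y'$ and $Y''$ are exchanged. So the law
of the shape is invariant under the time reflection $k\mapsto1-k$. By construction it
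is invariant under $k\mapsto-k$, and these two reflections generate the shifts.
\end{proof}

We use the ergodic theorem in the following form. \emph{Let $(f_k)_{k\in\Z}$ be
stationary under a possibly infinite measure, with $f_0$ bounded and integrable. Then
$\frac1m\sum_{k=1}^mf_k$ and $\frac1m\sum_{k=0}^{m-1}f_{-k}$ converge a.e.\ to the same
integrable function.} Indeed, the law of the sequence is $\sigma$-finite away from the
zero sequence, so Birkhoff's theorem applies to the shift and to its inverse. By von
Neumann's theorem, both limits equal the orthogonal projection of $f_0$ onto the
shift-invariant functions in $L^2$. See \cite[Sections 1.1--1.2]{Kr}.

Let $D$ be the event that $X^-$ and $X^+$ have no vertex in common.

\begin{prop}[Law of large numbers]\label{prop:lln}
Let $S_m$ be either the distance $d(X_0,X_m)$ or the range $\#\{X_1,\dots,X_m\}$. Let
$f$ be a bounded measurable function of the shape of a path $(x_0,x_1,\dots)$, and put
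$f_k:=f(X_k,X_{k-1},\dots)$. Suppose that $\Q[|f_0|]<\infty$, and that
$S_m=f_1+\dots+f_m$ on $D$ for all $m\ge1$. Then
\[
\lim_{m\to\infty}\frac{S_m}{m}=\frac{\Q[f_0]}{\gamma}\qquad\bbP\text{-a.s.},
\]
where the right side is $0$ if $\gamma=\infty$.
\end{prop}

\begin{proof}
For a path $x$, let
\[
U(x):=\limsup_{m\to\infty}\frac1m\sum_{k=0}^{m-1}f(x_k,x_{k+1},\dots),
\]
and let $V(x)$ be either the $\limsup$ or the $\liminf$ of $S_m/m$, computed along $x$.
Both are bounded functions of the shape, and neither changes when $x_0$ is deleted. By
Lemma \ref{lem:edge}, $(f_k)$ is stationary under $\Q$. The ergodic theorem shows that
$U(X^-)$ is $\Q$-integrable and is the a.e.\ limit of $\frac1m\sum_{k=1}^mf_k$. Hence
\begin{equation}\label{hopf}
U(X^-)=V(X^+)\qquad\Q\text{-a.e.\ on }D.
\end{equation}

We claim that $U(X)$ and $V(X)$ are a.s.\ equal to one and the same constant. If not,
there are disjoint intervals $I,J$ such that the sets of paths $A:=\{U\in I\}$ and
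$B:=\{V\in J\}$ satisfy $\bbP(X\in A)>0$ and $\bbP(X\in B)>0$. By transience, we may
decompose at the last visit to the root:
\[
P_T(A)=P_T(A\cap N)\sum_{m\ge0}P_T(X_m=\emp).
\]
So $P_T(A\cap N)>0$ with positive probability, and the same holds for $B$. In
\eqref{edge}, keep only those pairs of walks which step into their own trees and never
return to their starting points. Such walks are disjoint, so \eqref{attach} and the
independence of $T'$ and $T''$ give
\[
\Q(D,\,X^-\in A,\,X^+\in B)\ge\int
\E\Big[\frac{\rho\,P_T(A\cap N)}{\rho+c}\Big]\,
\E\Big[\frac{\rho\,P_T(B\cap N)}{\rho+c}\Big]\,c\,\Pi(dc)>0.
\]
This contradicts \eqref{hopf} and proves the claim.

Applying the claim to both choices of $V$, we see that $S_m/m$ converges a.s.\ to the
constant value $u$ of $U(X)$. Since $X^-$ has the law of $X$, this constant is also the
a.e.\ limit of $\frac1m\sum_{k=1}^mf_k$. If $\gamma<\infty$, bounded convergence gives
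$u\gamma=\Q[f_0]$. If $\gamma=\infty$, then $u=0$, since no other constant is
$\Q$-integrable.
\end{proof}

\subsection{Proof of Theorem \ref{thm:pos}}

Take
\[
f(x):=\limsup_{j\to\infty}\big(d(x_0,x_j)-d(x_1,x_j)\big)\in\{-1,1\},
\]
so that $f_k=1$ when the step from $X_{k-1}$ to $X_k$ leads away from the remote past.
On $D$ we have $d(X_k,X_{-j})=|X_k|+|X_{-j}|$ for all $j,k\ge0$, and therefore
$f_k=|X_k|-|X_{k-1}|$ for $k\ge1$. Since $\Q[|f_0|]=\gamma<\infty$, Proposition
\ref{prop:lln} gives $|X_m|/m\to\Q[f_0]/\gamma=\Q[f_1]/\gamma$ a.s.

It remains to evaluate $\Q[f_1]$, which we do as in \cite[Section 2.2]{CLP}. In the
setting of \eqref{edge}, let $\beta',\beta''>0$ be the probabilities \eqref{beta} for
$T',T''$. The walk $Y'$ crosses the joining edge finitely often, and $f_1=1$ exactly
when the number of crossings is even. Given the trees, this has probability
\[
\beta'\sum_{i\ge0}(1-\beta')^i(1-\beta'')^i=\frac{\beta'}{\beta'+\beta''-\beta'\beta''}.
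\]
The conditional mean of $f_1$ is thus
\[
\frac{\beta'-\beta''}{\beta'+\beta''-\beta'\beta''}
+\frac{\beta'\beta''}{\beta'+\beta''-\beta'\beta''}.
\]
The first term is bounded and changes sign when the two trees are exchanged, so it has
mean zero. By \eqref{beta}, the second equals $(1+c/\kappa'+c/\kappa'')^{-1}$, with
$\kappa'=\kappa(T')$ and $\kappa''=\kappa(T'')$, and this lies strictly between $0$ and
$1$. Integrating its mean against the probability measure $c\,\Pi(dc)/\gamma$ gives
\eqref{speed} and $0<s<1$. \qed

\subsection{Proof of Theorem \ref{thm:zero}}

\begin{lem}\label{lem:kappa}
We have $\E[\kappa]<\infty$, even if $\gamma=\infty$.
\end{lem}

\begin{proof}
For a child $w$ of the root, write $c_w:=c(\emp,w)$ and $\kappa_w:=\kappa(T_w)$.
Conditioning on the first step and using \eqref{beta}, we get
\[
\kappa=\sum_w\frac{c_w\kappa_w}{c_w+\kappa_w}\le\sum_w c_w\wedge\kappa_w.
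\]
Choose $M$ with $\Pi(M,\infty)\le1/2$. For every $L>0$,
\[
\kappa\wedge L\le\sum_{w:\,c_w\le M}c_w+\sum_{w:\,c_w>M}\kappa_w\wedge L.
\]
The $\kappa_w$ are copies of $\kappa$, independent of the conductances at the root, so
\[
\E[\kappa\wedge L]\le\int_{(0,M]}x\,\Pi(dx)+\tfrac12\,\E[\kappa\wedge L].
\]
Rearranging and letting $L\to\infty$ gives
$\E[\kappa]\le2\int_{(0,M]}x\,\Pi(dx)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
We count first visits, as in the Kesten--Spitzer--Whitman theorem on the range of a
random walk \cite[Section 4]{Sp}. Let $f(x)$ be the indicator that $x_j\ne x_0$ for all
$j\ge1$. Then $f_k=1$ exactly when the two-sided walk visits a new vertex at time $k$.
On $D$ we therefore have $f_1+\dots+f_m=\#\{X_1,\dots,X_m\}$. By Lemma \ref{lem:kappa},
$\Q[f_0]=\E[\rho\,P_T(N)]=\E[\kappa]<\infty$. Since $\gamma=\infty$, Proposition
\ref{prop:lln} gives
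\[
\frac{|X_m|}{m}\le\frac{\#\{X_1,\dots,X_m\}}{m}\longrightarrow0
\qquad\bbP\text{-a.s.}\qedhere
\]
\end{proof}

\end{document}
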